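# A short proof of the (5/3+ε)-approximation for Demand Strip Packing, and of the tight ratio 3/2+ε

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that Demand Strip Packing has a deterministic polynomial-time $(5/3+\varepsilon)$-approximation. The algorithm glues the tall jobs into one job, schedules it with the wide jobs by a textbook dynamic program, and adds the rest greedily. One further lemma improves the ratio to the essentially optimal $3/2+\varepsilon$.

## 1. Introduction

An instance of *Demand Strip Packing* (DSP) consists of an integer $W$ and $n$ jobs. Job $i$ has an integer width $w_i\in[1,W]$ and an integer height $h_i\ge0$. All numbers are given in binary.

A *schedule* gives each job an integer start $s_i\in[0,W-w_i]$. The job *runs* in the slots $s_i,\dots,s_i+w_i-1$ and *ends* at $s_i+w_i$. The *load* of a slot is the total height of the jobs running in it. The goal is to minimize the *peak*, which is the largest load.

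**Theorem 1.** For every fixed $\varepsilon>0$, DSP has a deterministic polynomial-time $(5/3+\varepsilon)$-approximation algorithm.

**Theorem 2.** The same holds with ratio $3/2+\varepsilon$.

### Previous proofs

No ratio below $3/2$ is possible unless P = NP [8, 9]. Theorem 1 was proved independently by two groups, and Theorem 2 by a third.

- **Gálvez, Grandoni, Jabal Ameli and Khodamoradi** [3] prove Theorem 1 by splitting the jobs into five classes and building a container packing by slicing and linear grouping. They fill the containers using an approximation scheme for Generalized Assignment. They then insert the narrow jobs by left-pushing and two area lemmas.
- **Deppert, Jansen, Khan, Rau and Tutas** [1] prove Theorem 1 from an asymptotic scheme based on linear programming, Steinberg's rectangle-packing theorem, several lower bounds on the optimum, and a repacking case analysis.
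- **Eberle, Hommelsheim, Rau and Walzer** [2] prove Theorem 2 in a 59-page paper. They establish a structural dichotomy and give an algorithm for each side, one of which builds on [1].

The ratio of [2] remains the best known (see [5, 7]). I know of no simpler proof of either theorem than those above.

### What is new

The theorems are known; the contribution is their proofs. Theorem 1 is proved completely in Sections 2 and 3, using no outside result.

The main simplification is Lemma 1: *any* set of jobs can be scheduled optimally up to a small fraction of its total height. Its proof never rounds a width, splits a job, or leaves a job unplaced. It replaces the large, medium and horizontal classes, the containers, the linear grouping and the Generalized Assignment scheme of [3]. Lemma 2 replaces left-pushing and both area lemmas by one greedy rule that moves no scheduled job.

Section 4 is not needed for Theorem 1. It proves Theorem 2 by a new exchange argument, which avoids the dichotomy of [2].

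### Borrowed ideas

The plan of scheduling tall and wide jobs first is from [3]. So is the idea of Lemma 3, which shortens their "valleys and mountains" argument and is proved here in full. Constantly many start times for wide jobs also appear in [1, 3].

Dynamic programming over rounded load vectors goes back to Horowitz and Sahni [6], and list scheduling to Graham [4]. Choosing a threshold by averaging is standard. In Section 4, refilling in order of height is a standard device (see the appendix of [3]), and a different way of stretching a schedule appears in [2].

### Notation

Jobs of height $0$ can start at $0$, so we ignore them and assume that some job remains. For a set $J$ of jobs, $w(J)$ is its total width, $h(J)$ its total height, and $\mathrm{OPT}(J)$ its optimal peak in $W$ slots. Let $H$ be the optimal peak of the input, and let $A=\sum_i w_ih_i$ be its area. Then

$$A\le WH,\qquad h_i\le H\ \text{ for all } i.$$

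The algorithms do not need to know $H$.

## 2. Three lemmas

**Observation.** Let finitely many integer points of $[0,W]$ carry nonnegative weights of total $M$, and let $q\ge1$ be an integer. Then $[0,W)$ can be cut into at most $q$ *cells* $[a,b)$ with integer endpoints so that, in each cell, the points strictly between $a$ and $b$ weigh at most $M/q$.

Indeed, for $j=1,\dots,q-1$, cut at the first integer $t\ge0$ for which $[0,t]$ weighs at least $jM/q$.

**Lemma 1 (few start times).** For every fixed integer $q\ge1$, any set $J$ of jobs can be scheduled in polynomial time with peak at most $\mathrm{OPT}(J)+2h(J)/q$.

*Proof.* Let $N=|J|\ge1$.

*(a) At most $q$ start times suffice.* In an optimal schedule, put weight $h_i$ on the start of each job $i$ and take the cells of the Observation. Move each start back to the first slot of its cell. If a job now runs in slot $t$ and did not before, then its old start lies strictly inside the cell of $t$. So each load grows by at most $h(J)/q$.

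*(b) They can be enumerated.* Among the schedules with at most $q$ distinct starts and peak at most $\mathrm{OPT}(J)+h(J)/q$, let $\sigma$ minimize the sum of the jobs' starts.

Every start $t>0$ in $\sigma$ is the end of some job. Otherwise, move all jobs starting at $t$ one slot to the left. Slot $t-1$ then has the load that slot $t$ had, no other load grows, and the number of distinct starts does not grow. This contradicts the choice of $\sigma$.

So the first start is $0$, and every later start is an earlier start plus the width of a job. There are at most $(qN)^q$ sets $S$ of at most $q$ slots that arise in this way. We try them all.

*(c) Dynamic program.* Round all heights down to multiples of $h(J)/(qN)$. This lowers any load by at most $h(J)/q$, and a rounded load has at most $qN+1$ possible values.

If all starts lie in $S$, the peak is attained in $S$, since the load rises only where a job starts. So it suffices to track the vector of rounded loads on $S$, which has at most $(qN+1)^q$ possible values. Add the jobs one at a time, trying for job $i$ every $s\in S$ with $s+w_i\le W$. After each job, keep one partial schedule for each reachable vector.

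Over all $S$, return a complete schedule of least rounded peak. Its rounded peak is at most the peak of $\sigma$, so its true peak is at most $\mathrm{OPT}(J)+2h(J)/q$. ∎

A *row* is a nonempty set of jobs of total width at most $W$, run back to back in order of non-increasing height. Its *box* is a single artificial job whose width is the row's total width and whose height is the row's largest height. Replacing a scheduled box by its row increases no load. A single job is a row and is its own box.

**Lemma 2 (greedy filling).** Let $J$ be the set of boxes of some disjoint rows of input jobs, and let a schedule of $J$ with peak $P$ be given. Suppose every job outside these rows has height at most $\eta$ and width at most $u$, where $0<u<W$. Then all input jobs can be scheduled in polynomial time with peak at most

$$\max\{P,\ L+\eta\},\qquad\text{where } L=\frac{A+u\,h(J)}{W-u}.$$

*Proof.* Replace the boxes by their rows. If a row starts at $s$ and its box has height $c$, add a dummy load $c$ to every slot $t\ge0$ with $s-u\le t<s$. Call the true load plus the dummy loads the *padded load*.

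Take the remaining jobs in any order, and start each in the first slot $t\ge0$ whose current padded load is at most $L$. This takes polynomial time, because the padded load is a step function with $O(n)$ steps.

*The job ends by $W$.* The $t$ earlier slots all have padded load above $L$, and the padded loads sum to at most $A+u\,h(J)=(W-u)L$. Hence $t\le W-u$.

*The peak bound is preserved.* Let $t'$ be a slot of the new job, so $t\le t'<t+u$. We claim that before the insertion, the true load at $t'$ is at most the padded load at $t$. This holds term by term:

- A row that starts at or before $t$ is no higher at $t'$ than at $t$.
- A row that starts in $(t,t']$ has its dummy load at $t$.
- A job inserted earlier starts at or before $t$, because padded loads only grow. So if it runs at $t'$, it also runs at $t$.

After the insertion, the load at $t'$ is therefore at most $L+\eta$. ∎

**Lemma 3 (one box for the tall jobs).** The jobs of height greater than $2H/3$ have total width at most $W$. If they are replaced by their box, the optimal peak is at most $5H/3$.

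*Proof.* Call these jobs tall. In an optimal schedule no two of them overlap, which proves the first claim. Mark the slots in which a tall job runs. Let $X$ be the set of non-tall jobs that run in some marked slot, and let $Y$ be the set of the other non-tall jobs.

Deleting the marked slots leaves a schedule of $Y$ and frees exactly the width of the box. So $Y$ and the box fit side by side in $W$ slots, with peak at most $H$.

Keep the jobs of $X$ at their original starts. Their load in a marked slot is at most $H/3$. A job of $X$ that runs in an unmarked slot $t$ also runs in the nearest marked slot to the left of $t$ or in the nearest one to the right. So the load of $X$ is at most $2H/3$ everywhere. Superimpose the two schedules. ∎

## 3. Proof of Theorem 1

**The width threshold.** Fix an integer $r\ge2$. Let $V(u)$ be the total height of the jobs of width greater than $u$. Summing over the $r$ values $u=W/2^{r+1},\dots,W/2^{2r}$ gives

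$$\sum_u u\,V(u)=\sum_i h_i\sum_{u<w_i}u\le\sum_i 2h_iw_i\le 2WH.$$

Choose the value $u$ that minimizes $uV(u)$, write $V=V(u)$, and call a job *wide* if its width exceeds $u$. Then

$$u\le W/r,\qquad uV\le 2WH/r,\qquad V\le A/u\le 4^rH. \tag{1}$$

**The procedure Pack.** Its input is a set $T$ of jobs, partitioned into $m\ge0$ rows.

1. Let $J$ consist of the $m$ boxes and the wide jobs outside $T$.
2. Schedule $J$ by Lemma 1 with $q=2r(4^r+m)$.
3. Add the remaining jobs by Lemma 2.

For bounded $r$ and $m$ this takes polynomial time. We have $h(J)\le V+mH\le(4^r+m)H$, so the additive error in step 2 is at most $H/r$. If all jobs outside $T$ have height at most $\eta$, then Pack returns a schedule of peak at most

$$\max\left\{\mathrm{OPT}(J)+\frac Hr,\ \ \eta+\frac{WH+u(V+mH)}{W-u}\right\}. \tag{2}$$

**The algorithm.** Let $r=1+\lceil4/\varepsilon\rceil$. Sort the jobs by non-increasing height. For each prefix $T$ of this order with $w(T)\le W$, run Pack with $T$ as a single row (or with no row if $T$ is empty). Return the best schedule found.

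**Analysis.** One of these prefixes is the set of jobs of height greater than $2H/3$. For it we have $m\le1$ and $\eta=2H/3$, and Lemma 3 gives $\mathrm{OPT}(J)\le5H/3$. By (1), $u(V+H)\le3WH/r$ and $W-u\ge W(r-1)/r$. So (2) is at most

$$\max\left\{\frac53+\frac1r,\ \ \frac23+\frac{r+3}{r-1}\right\}H=\left(\frac53+\frac4{r-1}\right)H\le\left(\frac53+\varepsilon\right)H.$$

This proves Theorem 1. ∎

## 4. The ratio 3/2+ε

Only Lemma 3 has to be replaced. We lower the height threshold to $H/2$ and allow constantly many rows.

Fix an integer $k\ge2$ and put $r=k^2$. Choose $u$ and $V$ as in Section 3, and let $K=4k\cdot4^r+1$.

Given a set $T$ of jobs, call its $K^2$ widest jobs *long* (all of them if $|T|\le K^2$) and the others *short*. List the short jobs by non-decreasing height. All ties are broken by index.

A partition of $T$ into at most $K$ rows is *simple* if the short jobs of each row are consecutive in this list. A simple partition is determined by the places where the list is cut and by the row of each long job. So there are at most $K^{K^2}(n+1)^K$ simple partitions, and they can be enumerated in polynomial time.

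**Lemma 4.** Let $T$ be the set of jobs of height greater than $H/2$, and let $U$ be the set of wide jobs outside $T$. Then $T$ has a simple partition into $m\le4kV/H+1$ rows whose boxes can be scheduled together with $U$ with peak at most $3H/2+2H/k$.

The idea is to make a good partition simple while letting only one row shrink. A row that grows merely stretches time, which is harmless. The jobs that overlap the shrinking row are paid for by the extra $H/2$.

*Proof.* Call the jobs of $T$ tall, and put $\Delta=H/k$. Fix an optimal schedule. In it no two tall jobs overlap, so $w(T)\le W$. Let $\ell(t)$ be the load of $U$ in slot $t$.

*Step 1: a partition into few rows.* Put weight $h_i$ on both the start and the end of each job $i\in U$. The total weight is at most $2V$. By the Observation, there are at most $p=\lfloor2kV/H\rfloor+1$ cells such that $\ell$ varies by at most $2V/p\le\Delta$ within each cell.

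For each cell, the tall jobs lying entirely in it, if there are any, form one row. Each of the at most $p-1$ tall jobs that cross a cell boundary forms a row by itself. This gives rows $R_1,\dots,R_m$ with

$$m\le2p-1\le4kV/H+1\le K.$$

Start the box of each row where its earliest job starts. The box ends no later than its latest job does. Hence the boxes occupy disjoint intervals $I_1,\dots,I_m$, and the box formed from a cell stays inside that cell.

Let $c_j>H/2$ be the height of the box of $R_j$. We have $\ell\le H-c_j$ wherever the highest job of $R_j$ ran. So, for both kinds of row,

$$\ell(t)\le H-c_j+\Delta\qquad\text{for all }t\in I_j. \tag{3}$$

If $|T|\le K^2$, this partition is already simple and the peak is at most $H+\Delta$, so we are done. Assume from now on that $|T|>K^2$.

*Step 2: making the partition simple.* Some row contains at least $K\ge m$ long jobs. Number the rows so that this row is $R_m$ and $c_1\le\dots\le c_{m-1}$. Let $a_j$ be the total width of the short jobs in $R_j$.

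For $j=1,\dots,m-1$ in turn, form a new row $R'_j$ from:

- the long jobs of $R_j$;
- the longest initial piece of the remaining list of short jobs that has width at most $a_j$;
- one long job donated by $R_m$, a different one for each $j$.

Let $R'_m$ consist of all other tall jobs. It is nonempty, and the new partition is simple. We claim that for $j<m$,

$$w(R'_j)\ge w(R_j),\quad\text{and every job of }R'_j\text{ has height at most }\max\{c_j,c_m\}. \tag{4}$$

For the heights, note that the short jobs of height at most $c_j$ form an initial segment of the list, of width at least $a_1+\dots+a_j$. The first $j$ pieces have total width at most $a_1+\dots+a_j$, so they lie in this segment. The long jobs of $R'_j$ come from $R_j$ and $R_m$.

For the width, the same count shows that width at least $a_j$ remains in the list when piece $j$ is cut. So the piece either has width exactly $a_j$, or falls short by less than the width of the next short job. The donated job is at least as wide as every short job, so it makes up the difference. This proves (4).

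*Step 3: scheduling the new boxes.* We superimpose two schedules.

The first consists of the set $X$ of jobs of $U$ that meet $I_m$, kept at their original starts. A job of $X$ that runs in slot $t$ also runs in the slot of $I_m$ nearest to $t$. By (3), this schedule has peak at most

$$H-c_m+\Delta. \tag{5}$$

For the second, take the original schedule of $U\setminus X$ and change the time axis. For each $j<m$, lengthen $I_j$ to $w(R'_j)$ slots by repeating one of its slots, which is possible by (4). Shorten $I_m$ to $w(R'_m)$ slots by deleting slots. The total width of the rows is unchanged, so there are still $W$ slots.

No job of $U\setminus X$ loses a slot. Each therefore spans an interval at least as long as its width, and we run it at the beginning of that interval. Put the box of each $R'_j$ on the new $I_j$. The load of this second schedule is:

- at most $H$ outside the boxes;
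- at most $H$ on the new $I_m$, where only the box runs;
- at most $H-c_j+\Delta+\max\{c_j,c_m\}$ on the new $I_j$ for $j<m$, by (3) and (4).

Since $c_j>H/2$ and $c_m>H/2$, each of these bounds is at most $H/2+c_m+\Delta$. Adding (5) gives a peak of at most $3H/2+2\Delta$. ∎

**Proof of Theorem 2.** Let $k=1+\lceil8/\varepsilon\rceil$. Run Pack on every simple partition of every prefix $T$ of the jobs sorted by non-increasing height, and return the best schedule. Since $r$ and $K$ depend only on $\varepsilon$, this takes polynomial time.

Consider the partition given by Lemma 4, for which $\eta=H/2$. By (1),

$$u(V+mH)\le(4k+1)\,uV+uH\le(8k+3)\,WH/k^2.$$

So (2) is at most

$$\max\left\{\frac32+\frac2k+\frac1{k^2},\ \ \frac12+\frac{k^2+8k+3}{k^2-1}\right\}H\le\left(\frac32+\frac8{k-1}\right)H\le\left(\frac32+\varepsilon\right)H.$$

This proves Theorem 2. ∎

**Running time.** For fixed $\varepsilon$, both algorithms are polynomial in the binary length of the input. The exponent of $n$ is $2^{O(1/\varepsilon)}$ in Theorem 1 and $2^{O(1/\varepsilon^2)}$ in Theorem 2. No improvement in running time over [1, 2, 3] is claimed.
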